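\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\geo}{geo}
\DeclareMathOperator{\id}{id}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cgr}{\hat{\mathcal{C}}(E,\Pi)}
\newcommand{\Dgeo}{\hat{\mathcal{D}}_{\geo}(E,\Pi)}
\newcommand{\Dgr}{\hat{\mathcal{D}}(E,\Pi)}
\newcommand{\Lgeo}{\mathcal{L}_{\geo}}

\title{\bf The BFV-groupoid and the path method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sch\"atz identifies the groupoid of coisotropic sections of a
coisotropic vector bundle with a groupoid built from the BFV-complex. We give a
short and self-contained proof. It rests on a Moser-type argument: a smooth family
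of charges over a fixed coisotropic section is the orbit of a family of pure gauge
transformations.

Only two leading-order properties of the BFV-bracket enter, so the result holds for
every graded Poisson bracket which has them. The bijection between the two moduli
spaces follows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Coisotropic submanifolds, unlike Lagrangian ones, can have obstructed deformations
(\cite{Zambon}). In the symplectic case Oh and Park (\cite{OhPark}) described these
deformations by an $L_\infty$-algebra; see \cite{SchaetzZambon} for the
corresponding treatment of equivalences. For arbitrary Poisson structures Sch\"atz
(\cite{Schaetz}) used the BFV-complex instead. This differential graded Poisson
algebra goes back to Batalin, Fradkin and Vilkovisky (\cite{BF}, \cite{BV}).

Hamiltonian diffeomorphisms were brought into the BFV picture in \cite{Moduli}.
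There the coisotropic sections of a tubular neighbourhood $(E,\Pi)$ form a groupoid
$\Cgr$, and the geometric Maurer--Cartan elements form a groupoid $\Dgeo$. The main
result, Theorem 5 of \cite{Moduli}, says that the second groupoid becomes
isomorphic to the first after dividing by its pure morphisms. The consequence for
moduli spaces was later extended to Jacobi manifolds by L\^e, Tortorella and
Vitagliano (\cite{LTV}). For the statement about groupoids we know of no proof other
than that of Sch\"atz.

His proof starts from the classification of normalized Maurer--Cartan elements in
\cite{Schaetz}. A Hamiltonian homotopy is lifted twice, once to Maurer--Cartan
elements and once to automorphisms. The two lifts are then matched by a path of
bundle automorphisms, constructed with a fibre metric and cut-off functions. To find
the kernel this is repeated with a parameter, a second correction is extracted from
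the proof of the classification, and the expansion of the bracket in terms of
curvature is used to deal with Casimir functions.

Here we reprove the theorem (Theorem \ref{thm:main} in Subsection
\ref{ss:isomorphism}) without assuming the classification or any result of
\cite{Moduli}. Write Maurer--Cartan elements as charges, i.e.\ as degree one
solutions of $[Q,Q]=0$. If $Q_t$ is a family of charges over a fixed section, then
$\dot Q_t$ is a cocycle for $[Q_t,\cdot]$ whose leading term vanishes on the graph.
Such a cocycle has a primitive without leading term, and the flow of this primitive
carries $Q_0$ to $Q_t$. This one observation has three consequences:
\begin{itemize}
\item[(a)] geometric charges over the same section are purely equivalent;
\item[(b)] \emph{every} lift of a Hamiltonian homotopy to inner automorphisms is
already a gauge homotopy, so nothing has to be matched;
\item[(c)] a lifted isotopy fails to be an isotopy only because its end point moves
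over a fixed section, and a single explicit formula repairs this.
\end{itemize}
The theorem follows formally from these and the existence of charges.

The tools are classical. The path method is due to Moser (\cite{Moser}), and its
lowest order part, an equation for leading terms, already appears in
\cite[Subsection 4.2]{Moduli}. The order by order construction of charges is that of
\cite{HT} and \cite{Stasheff}. For Koszul homotopies of regular constraints see
\cite{BHW}. Lemma \ref{lemma:flow} contains \cite[Lemma 10]{Moduli} and is an
instance of the existence of flows on supermanifolds (\cite{MSV}, \cite{GW}). The
last step is the familiar passage from a fibration of groupoids (\cite{Brown}) to
the quotient by its kernel. All of this is proved below in the form needed. What is
new is the use of the path method for the whole charge, and the resulting arguments
for (b) and (c).

Section \ref{s:groupoids} recalls the two groupoids. Section \ref{s:charges} treats
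families of charges. In Section \ref{s:comparison} we lift homotopies, compute the
kernel and deduce the theorem.

\section{The groupoids to be compared}\label{s:groupoids}

The definitions in this section are those of \cite{Moduli}, whose arXiv numbering we
use. Subsection \ref{ss:geometric} describes the geometric side, and Subsections
\ref{ss:charges} and \ref{ss:algebraic} the algebraic side. Manifolds are Hausdorff
and second countable. Parameters $t,s$ run through $I=[0,1]$, and a \emph{family} of
functions, sections or maps is always smooth in all variables jointly.

\subsection{The geometric side}\label{ss:geometric}

Let $(E,\Pi)$ be a \emph{coisotropic vector bundle}: $p:E\to S$ is a vector bundle
of rank $n$, and $\Pi$ is a Poisson structure on $E$ for which the zero section is
coisotropic. We write $\{\cdot,\cdot\}$ for the Poisson bracket and
$X_f=\{f,\cdot\}$. A section $\mu$ is \emph{coisotropic} if its graph $S_\mu$ is.

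\begin{Definition}
A \emph{Hamiltonian homotopy} from a coisotropic section $\mu_0$ to $\mu_1$ is a
family $(\mu_t,\phi_t)$ of sections and diffeomorphisms of $E$ such that $\phi_t$ is
the flow of $X_{F_t}$ for a family of functions $F_t$, and
$\phi_t(S_{\mu_0})=S_{\mu_t}$.

An \emph{isotopy} is a family $(\mu_{t,s},\phi_{t,s})$ of Hamiltonian homotopies,
generated by a family $F_{t,s}$, whose end points $\mu_{0,s}$ and $\mu_{1,s}$ do not
depend on $s$.

The groupoid $\Cgr$ has the coisotropic sections as objects and the isotopy classes
of Hamiltonian homotopies as morphisms.
\end{Definition}

Note that $\phi_{1,s}$ may vary with $s$. (That $\mu_{0,s}$ may not is implicit in
\cite{Moduli}; otherwise a class would have no source.) To compose two homotopies
one runs through $\phi_t$ and then through $\phi'_t\circ\phi_1$, with time
reparametrized so as to pause at the junction. Isotopies are glued in the
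$s$-direction in the same way, their generators being interpolated linearly during
the pause. The groupoid axioms hold by reparametrization of $t$, as for the
fundamental groupoid.

\subsection{Charges and inner families}\label{ss:charges}

Let $\cE=p^*E\to E$ and $B=\Gamma(\wedge\cE\otimes\wedge\cE^*)$. Sections of
$\wedge^i\cE\otimes\wedge^j\cE^*$ have \emph{total degree} $i-j$ and
\emph{resolution degree} $j$. Let $B^k$ be the part of total degree $k$, and
$B_{\ge r}$ the ideal of resolution degree at least $r$; thus $B_{\ge n+1}=0$. The
component $\pi(x)$ of resolution degree zero is the \emph{leading term} of $x\in B$.
It is a function for $x\in B^0$ and a section of $\cE$ for $x\in B^1$.

The BFV-bracket (\cite{Herbig}, \cite{Schaetz}) is a graded Poisson bracket
$[\cdot,\cdot]$ of total degree zero on $B$, constructed so that
\begin{equation}\label{eq:axioms}
\pi[f,g]=\{f,g\},\qquad \pi[\xi,\eta]=\langle\xi,\eta\rangle
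\end{equation}
for $f,g\in\mathcal{C}^\infty(E)$, $\xi\in\Gamma(\cE)$ and $\eta\in\Gamma(\cE^*)$.
From now on $[\cdot,\cdot]$ is any such bracket.

We call every $Q\in B^1$ with $[Q,Q]=0$ a \emph{charge}. For $\mu\in\Gamma(E)$
define $\tau_\mu\in\Gamma(\cE)$ by $\tau_\mu(e)=e-\mu(p(e))$. The differential of
the BFV-complex is $[\Omega,\cdot]$, where $\Omega$ is a fixed charge with leading
term $\tau_0$. Its Maurer--Cartan elements $\beta$ correspond to the charges
$Q=\Omega+\beta$, and the gauge action on $\beta$ is by definition the natural
action of automorphisms on $Q$. We therefore work with charges throughout.

\begin{Definition}
An \emph{inner family} consists of automorphisms $\psi_t$ of the graded Poisson
algebra $B$, with $\psi_0=\id$, for which there is a family $\gamma_t\in B^0$ such
that for every $x\in B$ the elements $x_t=\psi_tx$ form a family satisfying
\begin{equation}\label{eq:flow}
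\dot x_t=-[\gamma_t,x_t].
\end{equation}
We say that $\gamma_t$ \emph{generates} $\psi_t$. An inner family is \emph{pure} if
it has a generator with $\pi(\gamma_t)=0$.

A charge is \emph{normalized} if its leading term is $\tau_\mu$ for some section
$\mu$. It is \emph{geometric} if it equals $\chi_1N$ for a normalized charge $N$ and
a pure family $\chi_t$.
\end{Definition}

\subsection{The algebraic side}\label{ss:algebraic}

\begin{Definition}
A \emph{gauge homotopy} from $Q_0$ to $Q_1$ is a pair $(Q_t,\psi_t)$, where $\psi_t$
is an inner family and all $Q_t=\psi_tQ_0$ are geometric charges. An \emph{isotopy}
is a family $(Q_{t,s},\psi_{t,s})$ of gauge homotopies, generated by a family
$\gamma_{t,s}$, whose end points $Q_{0,s}$ and $Q_{1,s}$ do not depend on $s$.

The groupoid $\Dgeo$ has the geometric charges as objects and the isotopy classes of
gauge homotopies as morphisms, composed as in $\Cgr$. A morphism is \emph{pure} if
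it has a representative in which $\psi_t$ is pure.
\end{Definition}

We will see that the pure morphisms form a normal subgroupoid containing all
objects. The \emph{BFV-groupoid} $\Dgr$ is the quotient by this subgroupoid. In it
two objects are identified if a pure morphism joins them, and two morphisms
$\alpha,\alpha'$ are identified if
$\epsilon'\circ\alpha=\alpha'\circ\epsilon$ for pure morphisms
$\epsilon,\epsilon'$.

\section{Families of charges}\label{s:charges}

Subsection \ref{ss:bracket} records what \eqref{eq:axioms} says about the
filtration. We use this to solve \eqref{eq:flow} in Subsection \ref{ss:flow} and to
find approximate primitives in Subsection \ref{ss:koszul}. The path method is
applied in Subsection \ref{ss:moser}.

\subsection{The bracket to lowest order}\label{ss:bracket}

Let $[\cdot,\cdot]_G$ be the $\mathcal{C}^\infty(E)$-bilinear graded Poisson bracket
on $B$ which extends the pairing of $\cE$ with $\cE^*$. It lowers the resolution
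degree by one. For $\sigma\in\Gamma(\cE)$ put $\delta_\sigma=[\sigma,\cdot]_G$. If
$c^a$ and $b_a$ are dual local frames of $\cE$ and $\cE^*$, and
$\sigma=\sum y_ac^a$, then $\delta_\sigma=\sum y_a\,\partial/\partial b_a$.

\begin{Lemma}\label{lemma:bracket}
Let $x\in B_{\ge r}$.
\begin{itemize}
\item[(a)] If $x'\in B_{\ge r'}$, then $[x,x']\in B_{\ge r+r'-1}$.
\item[(b)] If $Q\in B^1$, then $[Q,x]\equiv\delta_{\pi(Q)}x$ modulo $B_{\ge r}$.
\item[(c)] If $\gamma\in B^0$, then $[\gamma,x]\in B_{\ge r}$. Moreover
$\pi[\gamma,f]=X_{\pi(\gamma)}f$ for every function $f$.
\end{itemize}
\end{Lemma}

\begin{proof}
We claim that $[x,x']-[x,x']_G\in B_{\ge r+r'}$. By the Leibniz rule it suffices to
check this on functions and on the $c^a$ and $b_a$, and only pairs containing some
$b_a$ matter. For degree reasons $[f,b_a]\in B^{-1}\subset B_{\ge1}$ and
$[b_a,b_{a'}]\in B^{-2}\subset B_{\ge2}$. The pair $c^{a'},b_a$ is covered by
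\eqref{eq:axioms}. This proves the claim and (a). Parts (b) and (c) follow by
splitting off the leading terms of $Q$ and $\gamma$, since functions are central for
$[\cdot,\cdot]_G$.
\end{proof}

\subsection{Integration}\label{ss:flow}

\begin{Lemma}\label{lemma:flow}
A family $\gamma_t\in B^0$ generates an inner family $\psi_t$ if and only if the
Hamiltonian flow $\phi_t$ of $F_t=\pi(\gamma_t)$ exists as a family of
diffeomorphisms, $t\in I$. In that case:
\begin{itemize}
\item[(a)] $\psi_tx$ is the only solution of \eqref{eq:flow} starting at $x$. If
$\gamma_t$ and $x$ depend smoothly on parameters, then $\psi_tx$ and $\psi_t^{-1}x$
are smooth in $t$ and the parameters.
\item[(b)] $\pi(\psi_tf)=f\circ\phi_t^{-1}$ for every function $f$.
\item[(c)] There is a family of vector bundle automorphisms $T_t$ of $\cE$ over
$\phi_t$, with $T_0=\id$, such that
$\pi(\psi_tQ)=T_t\circ\pi(Q)\circ\phi_t^{-1}$ for all $Q\in B^1$.
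\end{itemize}
\end{Lemma}

\begin{proof}
Assume that $\phi_t$ exists. By Lemma \ref{lemma:bracket}(c), $[\gamma_t,\cdot]$
induces on $B_{\ge r}/B_{\ge r+1}=\Gamma(\wedge\cE\otimes\wedge^r\cE^*)$ an operator
$D_t$ with $D_t(fv)=fD_tv+(X_{F_t}f)v$. In terms of the components $x^{(r)}_t$ of
resolution degree $r$, equation \eqref{eq:flow} reads
\[
(\partial_t+D_t)\,x_t^{(r)}=\text{an expression linear in }
x_t^{(0)},\dots,x_t^{(r-1)}.
\]
In a local frame $D_t$ is $X_{F_t}$ plus a matrix. So along each curve
$t\mapsto(\phi_t(e),t)$ this is an inhomogeneous linear ordinary differential
equation for $x_t^{(r)}$, and these curves foliate $E\times I$. Solving for
$r=0,\dots,n$ in turn, we find a unique solution on $I$ with any prescribed value at
any given time. It depends smoothly on that time and on parameters. Hence
$\psi_t:x_0\mapsto x_t$ is a linear bijection and (a) holds.

As $[\gamma_t,\cdot]$ is a degree zero derivation of product and bracket, uniqueness
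shows that $\psi_t$ is an automorphism. For $r=0$ the equation is homogeneous. Its
parts of total degree $0$ and $1$ give (b) and (c).

Conversely, let $\gamma_t$ generate $\psi_t$. The ideal $B^0\cap B_{\ge1}$ consists
precisely of the nilpotent elements of $B^0$, so $\psi_t$ induces an automorphism of
the quotient $\mathcal{C}^\infty(E)$. Every automorphism of this real algebra is the
pull-back by a unique diffeomorphism (\cite[\S35]{KMS}). Thus (b) defines
diffeomorphisms $\phi_t$. Since $g_t=f\circ\phi_t^{-1}$ is a family for every $f$,
the $\phi_t^{-1}$ form a family, and so do the $\phi_t$. Lemma
\ref{lemma:bracket}(c) gives $\dot g_t=-X_{F_t}g_t$. Differentiating
$g_t\circ\phi_t=f$ we obtain $dg_t(\dot\phi_t-X_{F_t}\circ\phi_t)=0$ for all $f$. So
$\phi_t$ is the flow of $X_{F_t}$.
\end{proof}

We say that $\psi_t$ \emph{covers} $\phi_t$. By (b) this is compatible with products
and inverses. Every family $\gamma_t\in B^0\cap B_{\ge1}$ generates a pure family,
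which covers the identity. If $\gamma_t,\gamma'_t$ generate $\psi_t,\psi'_t$, then
differentiation shows that
\begin{equation}\label{eq:group}
\psi_t\psi'_t,\qquad \psi_t^{-1},\qquad \psi_{st}
\end{equation}
are generated by $\gamma_t+\psi_t\gamma'_t$, $-\psi_t^{-1}\gamma_t$ and
$s\gamma_{st}$ respectively. Automorphisms preserve $B^0\cap B_{\ge1}$, so these
three operations preserve purity.

\subsection{Approximate primitives}\label{ss:koszul}

\begin{Definition}
An element $Q\in B^1$ \emph{lies over} $\mu\in\Gamma(E)$ if $\pi(Q)$ is transverse
to the zero section of $\cE$ and its zero set is $S_\mu$.
\end{Definition}

For instance $\tau_\mu$ lies over $\mu$. If $Q$ lies over $\mu$, then the
restriction of $\pi(Q)$ to a fibre of $E$ has exactly one zero. This zero is
nondegenerate, because the fibre is complementary to $S_\mu$. Lemma
\ref{lemma:flow}(c) implies:
\begin{equation}\label{eq:transport}
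\begin{array}{c}
\text{if $Q$ lies over $\mu$ and $\psi_t$ covers $\phi_t$, then $\pi(\psi_tQ)$ is}\\
\text{transverse to the zero section, with zero set $\phi_t(S_\mu)$.}
\end{array}
\end{equation}

Fix $\mu$ and filter $B$ further by
\[
J_0=\{x\in B:\ \pi(x)|_{S_\mu}=0\},\qquad J_r=B_{\ge r}\quad(r\ge1).
\]

\begin{Lemma}\label{lemma:coisotropic}
Let $Q\in B^1$ lie over $\mu$. Then $[Q,Q]\in J_0$ if and only if $\mu$ is
coisotropic.
\end{Lemma}

\begin{proof}
Write $Q=\sigma+Q'$ with $\sigma=\pi(Q)=\sum y_ac^a$. By Lemma \ref{lemma:bracket},
$[Q,Q]\equiv[\sigma,\sigma]+2\delta_\sigma Q'$ modulo $B_{\ge1}$. Multiples of the
$y_a$ lie in $J_0$, so $[Q,Q]\equiv\sum\{y_a,y_{a'}\}c^ac^{a'}$ modulo $J_0$. The
$dy_a$ span the conormal bundle of $S_\mu$. Hence the sum vanishes on $S_\mu$
exactly when $S_\mu$ is coisotropic.
\end{proof}

\begin{Lemma}\label{lemma:koszul}
Let $\sigma_t\in\Gamma(\cE)$ be a family lying over a fixed $\mu$. There is a linear
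operator $h$ on families in $B$ with the following properties.
\begin{itemize}
\item[(a)] It lowers the total degree by one and raises the resolution degree by
one, and $(hx)_t$ depends only on $x_t$.
\item[(b)] If $Q_t\in B^1$ is a family with $\pi(Q_t)=\sigma_t$, and $x_t\in J_r$ is
a family with $[Q_t,x_t]=0$, then $x_t-[Q_t,(hx)_t]\in J_{r+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We work on $E\times I$ and write $\delta=\delta_{\sigma_t}$. First we construct $h$,
satisfying (a), such that
\begin{equation}\label{eq:koszul}
\delta hx=x\qquad\text{whenever $x\in J_0$ and $\delta x=0$.}
\end{equation}
Since $\delta$ is linear over functions, local operators $h_U$ with these properties
can be combined into $h=\sum\rho_Uh_U$ by a partition of unity.

Write $\sigma_t=\sum y_ac^a$ locally. Where $y_a\neq0$, let $h_U$ be left
multiplication by $b_a/y_a$; this works because $\delta(b_a/y_a)=1$. Near a point of
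$S_\mu\times I$, the map $(p,y,t)$ identifies a neighbourhood $U$ with a product in
which $y$ ranges over a ball around $0$. Put
$\kappa=\sum b_a\,\partial/\partial y_a$. Then $\delta\kappa+\kappa\delta$ is the
Euler derivation in the variables $y$ and $b$. The substitution
$m_\lambda:(y,b)\mapsto(\lambda y,\lambda b)$ commutes with $\delta$, so
\[
h_U=\int_0^1\lambda^{-1}m_\lambda\kappa\,d\lambda
\qquad\text{satisfies}\qquad \delta h_U+h_U\delta=\id-m_0 .
\]
The integrand is smooth at $\lambda=0$ since $\kappa$ supplies a factor $b_a$. As
$m_0$ annihilates $J_0$, we obtain \eqref{eq:koszul}.

For (b), let $v\in J_0$ be the component of $x$ of resolution degree $r$. Lemma
\ref{lemma:bracket}(b) and $[Q,x]=0$ give $\delta v=0$. The same lemma and
\eqref{eq:koszul} give $[Q,hx]\equiv\delta hv=v\equiv x$ modulo $B_{\ge r+1}$.
\end{proof}

\subsection{Charges over a fixed section}\label{ss:moser}

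\begin{Proposition}\label{prop:moser}
If $Q_t$ is a family of charges lying over a fixed section $\mu$, then
$Q_t=\chi_tQ_0$ for a pure family $\chi_t$.
\end{Proposition}

\begin{proof}
Take $h$ from Lemma \ref{lemma:koszul} for $\sigma_t=\pi(Q_t)$, and suppress $t$. We
have $\dot Q\in J_0$ because every $\sigma_t$ vanishes on $S_\mu$, and
$[Q,\dot Q]=0$ because $[Q,Q]=0$. Put
\[
x^0=\dot Q,\qquad x^{r+1}=x^r-[Q,hx^r].
\]
Since $[Q,[Q,\cdot]]=0$, all $x^r$ satisfy $[Q,x^r]=0$. Hence $x^r\in J_r$ by
induction, and $x^{n+1}=0$. So $\gamma=\sum_{r\le n}hx^r\in B^0\cap B_{\ge1}$
satisfies $\dot Q=[Q,\gamma]=-[\gamma,Q]$. The pure family generated by $\gamma_t$
has the required property by Lemma \ref{lemma:flow}(a).
\end{proof}

\begin{Proposition}\label{prop:fibre}
Let $\sigma_t\in\Gamma(\cE)$ be a family lying over a fixed coisotropic section
$\mu$.
\begin{itemize}
\item[(a)] There is a charge with leading term $\sigma_0$.
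\item[(b)] If $Q$ and $Q'$ are charges with leading terms $\sigma_0$ and $\sigma_1$,
then $Q'=\chi_1Q$ for a pure family $\chi_t$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $R_t\in B^1$ be any family with $\pi(R_t)=\sigma_t$, and suppose that
$x=\frac12[R,R]$ lies in $J_r$. For $r=0$ this holds by Lemma
\ref{lemma:coisotropic}. The Jacobi identity gives $[R,x]=0$. Therefore $R'=R-hx$
satisfies
\[
\tfrac12[R',R']=\big(x-[R,hx]\big)+\tfrac12[hx,hx]\in J_{r+1}
\]
by Lemmas \ref{lemma:koszul} and \ref{lemma:bracket}(a). This step preserves the
leading terms, and it leaves $R_t$ unchanged at every $t$ for which $R_t$ is a
charge. After $n+1$ steps we have a family of charges.

Starting from $R_t=\sigma_t$ proves (a). Starting from
\[
R_t=\sigma_t+(1-t)(Q-\sigma_0)+t(Q'-\sigma_1)
\]
yields a family of charges over $\mu$ from $Q$ to $Q'$. Now (b) follows from
Proposition \ref{prop:moser}.
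\end{proof}

\section{Comparison of the groupoids}\label{s:comparison}

We recall the morphism $\Lgeo$ in Subsection \ref{ss:functor}. Subsection
\ref{ss:lifting} shows that morphisms lift along it, and Subsection \ref{ss:kernel}
determines its kernel. The theorem is deduced in Subsection \ref{ss:isomorphism}.

\subsection{From charges to sections}\label{ss:functor}

By \eqref{eq:transport} a geometric charge $Q=\chi_1N$ lies over the same section as
$N$. We denote this section by $L(Q)$. It is coisotropic by Lemma
\ref{lemma:coisotropic}. For a family of geometric charges, $L$ depends smoothly on
the parameters by the implicit function theorem, applied in the fibres of $E$.

If $(Q_t,\psi_t)$ is a gauge homotopy and $\psi_t$ covers $\phi_t$, then
$(L(Q_t),\phi_t)$ is a Hamiltonian homotopy by \eqref{eq:transport}. This assignment
respects composition, and it sends an isotopy generated by $\gamma_{t,s}$ to one
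generated by $\pi(\gamma_{t,s})$. We obtain the morphism of groupoids
\[
\Lgeo:\Dgeo\to\Cgr
\]
of \cite[Subsection 4.3]{Moduli}. It sends pure morphisms to identities.

\subsection{Lifting homotopies}\label{ss:lifting}

\begin{Proposition}\label{prop:lift}
Let $Q$ be a geometric charge and $(\mu_t,\phi_t)$ a Hamiltonian homotopy starting
at $L(Q)$. For every inner family $\psi_t$ covering $\phi_t$, the pair
$(\psi_tQ,\psi_t)$ is a gauge homotopy with image $(\mu_t,\phi_t)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:transport} the charge $\psi_uQ$ lies over $\mu_u$ for each $u\in I$. We
must show that it is geometric. Write $Q=\chi_1N$ with $N$ normalized and $\chi_t$
pure. The family $R_t=\psi_{ut}\chi_tN$ joins $N$ to $\psi_uQ$, and $R_t$ lies over
$\mu_{ut}$. The fibres of $\cE$ over all points of $E_z$, $z\in S$, are equal to
$E_z$. So we can translate the leading terms:
\[
\sigma_t(e)=\pi(R_t)\big(e+\mu_{ut}(z)-\mu_u(z)\big),\qquad e\in E_z.
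\]
All $\sigma_t$ lie over the coisotropic section $\mu_u$, and we have
$\sigma_0=\tau_{\mu_u}$ and $\sigma_1=\pi(\psi_uQ)$. By Proposition
\ref{prop:fibre} there is a charge with leading term $\tau_{\mu_u}$, and a pure
family carries it to $\psi_uQ$.
\end{proof}

\subsection{The kernel}\label{ss:kernel}

\begin{Proposition}\label{prop:kernel}
A morphism of $\Dgeo$ is pure if and only if $\Lgeo$ sends it to an identity.
\end{Proposition}

\begin{proof}
One direction was noted in Subsection \ref{ss:functor}. For the other, let
$(Q_t,\psi_t)$ be a gauge homotopy generated by $\gamma_t$. Let
$(\mu_{t,s},\phi_{t,s})$ be an isotopy, generated by $F_{t,s}$, from its image at
$s=0$ to the constant homotopy $(\mu,\id)$ at $s=1$. Then $\pi(\gamma_t)-F_{t,0}$
and $F_{t,1}$ have zero Hamiltonian vector fields. Hence the leading term of
\[
\gamma_{t,s}=F_{t,s}+(1-s)(\gamma_t-F_{t,0})-sF_{t,1}
\]
has the flow $\phi_{t,s}$. By Lemma \ref{lemma:flow}, $\gamma_{t,s}$ generates inner
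families $\psi_{t,s}$ covering $\phi_{t,s}$. Since $\gamma_{t,0}=\gamma_t$ and
$\gamma_{t,1}=0$, we have $\psi_{t,0}=\psi_t$ and $\psi_{t,1}=\id$.

The end points $\psi_{1,s}Q_0$ form a family of charges over $\mu_{1,s}=\mu$, which
starts at $Q_1$. Proposition \ref{prop:moser} provides a pure family $\chi_s$ with
$\psi_{1,s}Q_0=\chi_sQ_1$. Set
\[
\Psi_{t,s}=\chi_{st}^{-1}\,\psi_{t,s}.
\]
For each $s$ this is an inner family covering $\phi_{t,s}$. By \eqref{eq:group} and
Lemma \ref{lemma:flow}(a) it has a generator which is smooth in $(t,s)$. By
Proposition \ref{prop:lift} all $\Psi_{t,s}Q_0$ are geometric. Finally
\[
\Psi_{1,s}Q_0=Q_1,\qquad \Psi_{t,0}=\psi_t,\qquad \Psi_{t,1}=\chi_t^{-1}.
\]
So $(\Psi_{t,s}Q_0,\Psi_{t,s})$ is an isotopy from $(Q_t,\psi_t)$ to a gauge
homotopy whose inner family is pure.
\end{proof}

\subsection{The isomorphism}\label{ss:isomorphism}

\begin{Theorem}\label{thm:main}
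For every coisotropic vector bundle $(E,\Pi)$, the pure morphisms form a normal
subgroupoid of $\Dgeo$ containing all objects, and $\Lgeo$ induces an isomorphism of
groupoids
\[
\mathcal{L}:\Dgr\xrightarrow{\ \cong\ }\Cgr .
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:kernel} the pure morphisms form the kernel of $\Lgeo$. This
gives the first assertion and shows that $\Lgeo$ descends to a morphism
$\mathcal{L}$ on the quotient.

\emph{Objects:} Every coisotropic $\mu$ is the image of a normalized charge, by
Proposition \ref{prop:fibre}(a) for $\sigma_t=\tau_\mu$. Suppose that $Q=\chi_1N$
and $Q'=\chi'_1N'$ are geometric charges with the same image $\mu$. Then $N$ and
$N'$ both have leading term $\tau_\mu$, so $N'=\chi''_1N$ for a pure family
$\chi''_t$ by Proposition \ref{prop:fibre}(b). The pure family
$\chi'_t\chi''_t\chi_t^{-1}$ defines a pure morphism from $Q$ to $Q'$. Hence
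$\mathcal{L}$ is bijective on objects.

\emph{Surjectivity on morphisms:} Let $(\mu_t,\phi_t)$ be a Hamiltonian homotopy
generated by $F_t$, and choose a geometric charge $Q$ over $\mu_0$. By Lemma
\ref{lemma:flow}, $F_t\in B^0$ generates an inner family $\psi_t$ covering $\phi_t$.
By Proposition \ref{prop:lift}, $(\psi_tQ,\psi_t)$ is a preimage.

\emph{Injectivity on morphisms:} Let $\Lgeo(\alpha)=\Lgeo(\alpha')$. The sources of
$\alpha$ and $\alpha'$ have the same image, so there is a pure morphism $\epsilon$
from the first to the second. Then
$\epsilon'=\alpha'\circ\epsilon\circ\alpha^{-1}$ is sent to an identity, and is
therefore pure. Thus $\alpha$ and $\alpha'$ agree in $\Dgr$.
\end{proof}

Dividing by pure morphisms does not change the set of orbits. We thus recover
\cite[Theorem 4]{Moduli} as well.

\begin{Corollary}
The map $L$ induces a bijection from geometric Maurer--Cartan elements modulo gauge
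homotopies to coisotropic sections modulo Hamiltonian homotopies.
\end{Corollary}

\begin{Remark}
We have used geometric charges as they are defined in \cite{Moduli}. Lemma 6 there
describes their leading terms as $A\tau_\mu$, with $A$ an orientation preserving
automorphism of $\cE$. In that description $A$ should be required to be homotopic to
the identity. Indeed, take $E=S^1\times\mathbb{C}$, $\Pi=0$ and the bracket
$[\cdot,\cdot]_G$. The charge $(z,v)\mapsto zv$ has the stated form. If it were
geometric, Lemma \ref{lemma:flow}(c) would contract the loop of rotations $z$ in
$GL_2(\mathbb{R})$, which is impossible. The proof above does not use this
description.
\end{Remark}

\end{document}
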